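\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{dv}
\DeclareMathOperator{\ee}{e}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}^{(k)}}
\newcommand{\cU}{\mathcal{U}^{(k)}}
\newcommand{\bL}{\mathbb{L}^{(k)}}
\newcommand{\bU}{\mathbb{U}^{(k)}}

\begin{document}

\title[Subsets and supersets of planar Eulerian orientations]
{On the algebraicity of subsets and supersets\\ of planar Eulerian orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonichon, Bousquet-M\'elou, Dorbec and Pennarun approximated planar Eulerian
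orientations by two sequences of subsets and two sequences of supersets, and
proved that all of them have algebraic generating functions. For the supersets,
they relied on Popescu's approximation theorem. The elementary proof found later
by Notarantonio and Yurkevich goes through a deformation of the equations and the
analysis of a large Jacobian matrix. We give a short, self-contained proof that
treats the four families together. It uses one Weierstrass division and the fact
that a series killed by all derivations is algebraic. The argument applies to
every fixed-point system of polynomial equations with divided differences in one
catalytic variable.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Tutte, the usual way to count a family of planar maps has been
to delete or contract the root edge, while recording a degree by means of an
additional, \emph{catalytic}, variable $x$. This leads to equations that involve
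divided differences such as
\[
\frac{F(t;x)-F(t;1)}{x-1}.
\]
The solutions of these equations are algebraic, but this cannot be read off the
equations: they contain more unknown series than they seem able to determine.

Planar Eulerian orientations do not obey a finite system of this type in any
obvious way. Bonichon, Bousquet-M\'elou, Dorbec and Pennarun~\cite{BBDP} therefore
introduced, for each $k\ge1$, two subsets $\cL$, $\bL$ and two supersets $\cU$,
$\bU$ that do, and used them to bound the growth rate. (This rate was later
conjectured~\cite{EPG} and then proved~\cite{BMEP} to be $4\pi$.) The four
families are recalled in Definition~\ref{def:families}. Let $\ee(O)$ be the number
of edges of an orientation $O$, and $2\dv(O)$ the degree of its root vertex. The
main result of~\cite{BBDP} is the following.

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $\mathcal F$ be one of $\cL$, $\bL$, $\cU$, $\bU$. The series
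\[
F(t;x)=\sum_{O\in\mathcal F}t^{\ee(O)}x^{\dv(O)}
\]
is algebraic over $\qs(t,x)$, and $F(t;1)$ is algebraic over $\qs(t)$.
\end{theorem}

The difficulty lies with the supersets~\cite[Props.~17 and~24]{BBDP}. (For the
subsets, only $F(t;1)$ is considered in~\cite{BBDP}.) Two routes are known.
\begin{itemize}
\item The original one invokes Popescu's nested approximation
theorem~\cite{popescu}. The special case that is needed, in which the constrained
unknowns depend on a single variable, goes back to Denef and Lipshitz~\cite{DL},
and also rests on Artin's approximation theory.
\item The second one generalizes Brown's quadratic method~\cite{brown}.
Bousquet-M\'elou and Jehanne~\cite{BMJ} treated single equations, Buchacher and
Kauers~\cite{BK} linear systems, and Notarantonio and Yurkevich~\cite{NY} arbitrary
systems. The proof in~\cite{NY} deforms the system so that a certain determinant
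has enough distinct roots, expands these roots as Puiseux series, writes one copy
of the equations for each root, and proves that the Jacobian matrix of the
resulting system is invertible.
\end{itemize}

The proof given here needs no approximation theorem, no deformation, and no
information on any roots. Its principle is as follows. A series in $t$ is algebraic
if it is killed by every derivation $D$ of the field $\qs((t))$ that vanishes on
$\qs(t)$. Applying $D$ to a system of the form $F=f+t\,Q(F,\ldots)$ gives a linear
system $DF=t\,(\cdots)$, and comparing valuations in $t$ should force $DF=0$. The
only obstacle is that $D$ need not be continuous, so that the valuation of $DF$
could be $-\infty$. Lemma~\ref{lem:key} rules this out in a few lines.

In that lemma we replace a solution by its remainder modulo the square of a
Jacobian determinant. This device is borrowed from Artin~\cite{artin}, and appears
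in a form close to ours in Drinfeld's note on formal arcs~\cite{drinfeld}. The
characterization of algebraic elements by derivations is classical. What we have
not found in the literature is the combination of the two, which removes the need
to construct or solve any auxiliary system.

\medskip
The paper is organized as follows. Section~\ref{sec:dec} recalls the
decompositions and the families of~\cite{BBDP}. In Section~\ref{sec:eq} we write
their functional equations. As in~\cite{BBDP}, we record the directions of the last
few edges at the root, but we keep $2k+1$ of them and work in a monoid algebra,
which makes the equations very short. Section~\ref{sec:alg} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:asympt} is a complement: it shows that the
same equations also give the asymptotic results of~\cite{BBDP} on the subsets. We
close with some comments in Section~\ref{sec:final}.

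\section{Recursive decompositions of orientations}\label{sec:dec}

\subsection{Definitions}

All our maps are planar, and \emph{Eulerian} (every vertex has even degree). They
are rooted at a corner, which determines the root vertex and the root face. The
half-edges at the root vertex are ordered counterclockwise from the root corner,
and the first one belongs to the \emph{root edge}. The \emph{atomic} map has one
vertex and no edge. A non-atomic map is \emph{prime} if only one corner of the root
vertex lies in the root face.

An \emph{orientation} is a map whose edges are directed, in an arbitrary way. Its
\emph{root word} $w(O)$, of length $2\dv(O)$, lists the half-edges at the root
vertex, with $1$ for an outgoing half-edge and $0$ for an ingoing one. A word is
\emph{balanced} if it contains equally many $0$'s and $1$'s. We write $\bar a=1-a$,
and $\varepsilon$ for the empty word.

We use three operations, on maps as well as on orientations.
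\begin{itemize}
\item The \emph{concatenation} $O_1O_2$ glues $O_1$ and $O_2$ at their root
corners. Its root word is $w(O_1)w(O_2)$.
\item \emph{Adding a loop} around $O_1$, in one of the two directions, gives the
root word $a\,w(O_1)\,\bar a$ with $a\in\{0,1\}$. Concatenating the result with
$O_2$ gives a \emph{merge} of $O_1$ and $O_2$.
\item For $1\le i\le\dv(O')$, the \emph{$i$-split} of $O'$ leaves the last $2i-1$
half-edges at the root vertex, moves the others to a new vertex, and joins the two
vertices by a new root edge. The new root word is $au$, where $u$ consists of the
last $2i-1$ letters of $w(O')$. The split is \emph{legal} if $au$ is balanced for
some letter $a$, and the new edge is then directed accordingly. Otherwise we take
$a=1$.
\end{itemize}

\subsection{Standard and prime decompositions}

The first decomposition below is Tutte's, and the second is
from~\cite[Sec.~2.4]{BBDP}.

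\begin{lemma}\label{lem:dec}
\emph{(i)} Every non-atomic map is, in exactly one way, a merge or a split.

\emph{(ii)} Every map is, in exactly one way, a concatenation of zero or more
prime maps. The prime maps are obtained, each exactly once, by adding a loop around
a map, or as the $i$-split of a concatenation $M''M'$, with $M'$ prime and
$1\le i\le\dv(M')$.
\end{lemma}

\begin{proof}
For (i), delete the root edge if it is a loop, and contract it otherwise. For the
first claim of (ii), cut the root vertex at all its corners that lie in the root
face. All the pieces are Eulerian, since a graph cannot have exactly one vertex of
odd degree.

A merge of $M_1$ and $M_2$ is prime exactly when $M_2$ is atomic. Now consider the
$i$-split of a map $N$. Contracting the root edge preserves faces, and sends the
$2i-1$ non-root corners of the root vertex to the corners of $N$ that precede its
last $2i-1$ half-edges. The split is prime exactly when none of these corners lies
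in the root face, that is, when the last prime factor $M'$ of $N$ satisfies
$2\dv(M')>2i-1$.
\end{proof}

\subsection{Subsets and supersets}

Fix $k\ge1$. We consider two rules for the $i$-splits of an orientation $O'$. Both
allow the legal splits with $i\le k$. In addition,
\begin{itemize}
\item the \emph{lower rule} allows the \emph{maximal} split, $i=\dv(O')$, if it is
legal;
\item the \emph{upper rule} allows all splits with $i>k$, legal or not.
\end{itemize}

\begin{definition}[{\cite[Defs.~1, 6, 12 and~19]{BBDP}}]\label{def:families}
The set $\cL$ (resp.\ $\cU$) is generated from the atomic map by merges, and by the
splits allowed by the lower (resp.\ upper) rule.

The set $\bL$ (resp.\ $\bU$) is generated from the atomic map by:
\begin{itemize}
\item concatenating prime orientations;
\item adding a loop;
\item taking the $i$-split of $O''O'$, where $O''$ and $O'$ are already in the set,
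$O'$ is prime, and the lower (resp.\ upper) rule allows the $i$-split of $O'$.
\end{itemize}
\end{definition}

The last operation amounts to splitting $O'$ and attaching $O''$ to the new vertex.
The resulting root word does not depend on $O''$. By Lemma~\ref{lem:dec}, these
recursive descriptions are unambiguous. By induction, all root words in $\cL$ and
$\bL$ are balanced. Hence in these two families the maximal split is always legal,
and it preserves the root word.

\section{Functional equations for subsets and supersets}\label{sec:eq}

\subsection{The equations}

Let $\cS$ be the set of words on $\{0,1\}$ of length at most $2k+1$, and call
\emph{long} those of length $2k+1$. For any word $w$, let $[w]\in\cS$ be its suffix
of length $\min(|w|,2k+1)$. The product $[u][v]=[uv]$ is well defined, and makes
$\cS$ a finite monoid with unit $[\varepsilon]$. We count one of our four families
$\mathcal F$ by a series with coefficients in the algebra of this monoid:
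\[
\bF=\sum_{O\in\mathcal F}t^{\ee(O)}x^{\dv(O)}\,[w(O)]=\sum_{s\in\cS}F_s(x)\,[s].
\]
The coordinates $F_s(x)$ lie in $\qs[x][[t]]$, and their sum is
$F(x)\equiv F(t;x)$. We define $\bF'$ and $F'_s(x)$ in the same way for the prime
orientations of $\mathcal F$.

For $s\in\cS$, let
\[
p_s(x)=\sum_b x^{|b|/2}\,[b],
\]
where $b$ runs over the balanced words such that $2\le|b|\le|s|$ and the last
$|b|-1$ letters of $b$ form a suffix of $s$. Define two linear operators by
$\Lambda(\bF)=x\big([0]\,\bF\,[1]+[1]\,\bF\,[0]\big)$ and
\[
\Phi(\bF)=\sum_{s\in\cS}F_s(1)\,p_s(x)+\sum_{s\text{ long}}[s]\times
\begin{cases}
F_s(x)&\text{for the lower rule,}\\[1mm]
\dfrac{xF_s(x)-x^{k+1}F_s(1)}{x-1}&\text{for the upper rule.}
\end{cases}
\]

\begin{prop}\label{prop:eq}
For the families $\cL$ and $\cU$,
\begin{equation}\label{eq:standard}
\bF=[\varepsilon]+t\big(\Lambda(\bF)\,\bF+\Phi(\bF)\big).
\end{equation}
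For the families $\bL$ and $\bU$,
\begin{equation}\label{eq:prime}
\bF=[\varepsilon]+t\,\bF\,\mathbf{H},\qquad \bF'=t\,\mathbf{H},
\qquad\text{where }\ \mathbf{H}=\Lambda(\bF)+F(1)\,\Phi(\bF').
\end{equation}
\end{prop}

\begin{proof}
Concatenation corresponds to the product of series, and adding a loop to
$t\Lambda$. Let us check that the allowed splits correspond to $t\Phi$. Take an
orientation $O'$, with $d=\dv(O')$ and $s=[w(O')]$.

The splits with $i\le\min(k,d)$ are those with $2i\le|s|$, and the legal ones
contribute $p_s(x)$. Splits with $i>k$ exist only when $d>k$, that is, when $s$ is
long. They keep the last $2i-1\ge 2k+1$ letters of the root word, and hence do not
change $s$. Their contribution is $x^d[s]$ under the lower rule, and
\[
(x^{k+1}+\cdots+x^d)\,[s]=\frac{x^{d+1}-x^{k+1}}{x-1}\,[s]
\]
under the upper rule. Multiplying by $t^{1+\ee(O')}$ and summing over $O'$ gives
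$t\Phi$.

Now~\eqref{eq:standard} translates the definition of $\cL$ and $\cU$. The definition
of $\bL$ and $\bU$ gives $\bF=[\varepsilon]+\bF\,\bF'$ and $\bF'=t\,\mathbf H$, where
the factor $F(1)$ counts the choices of $O''$.
\end{proof}

\subsection{An example}

When $k=1$, the upper rule allows every split. Summing the coordinates
of~\eqref{eq:standard} gives, for $\mathcal U^{(1)}$,
\[
F(x)=1+2txF(x)^2+tx\,\frac{F(x)-F(1)}{x-1}.
\]
Thus $F(1)=1+2t+10t^2+66t^3+506t^4+\cdots$, in agreement
with~\cite[Table~1]{BBDP}.

\section{Algebraicity}\label{sec:alg}

In this section $K$ is a field of characteristic zero. We write
\[
E=K((t)),\qquad R=K[[t,z]],\qquad A=R[1/t].
\]
Thus $E[z]\subset A\subset E[[z]]$, and $A$ consists of the series in $z$ whose
coefficients have poles of bounded order at $t=0$. The divided difference
$\Delta Y=(Y-Y|_{z=0})/z$ acts on $E[[z]]$ by shifting coefficients. All operators
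act on vectors componentwise. We prove the following theorem, which is the
algebraicity statement of~\cite[Thm.~1]{NY} and, for $n=1$, of~\cite[Thm.~3]{BMJ}.

\begin{theorem}\label{thm:general}
Let $f\in K[z]^n$, and let $Q$ be a vector of $n$ polynomials with coefficients
in~$K$. Assume that $F=(F_1,\ldots,F_n)\in R^n$ satisfies
\begin{equation}\label{eq:general}
F=f+t\,Q(t,z,F,\Delta F,\ldots,\Delta^\ell F).
\end{equation}
Then each $F_j$ is algebraic over $K(t,z)$, and the coefficients of its expansion in
$z$ are algebraic over $K(t)$.
\end{theorem}

\subsection{Two classical lemmas}

Both lemmas are textbook material (see~\cite[Ch.~IV, \S9 and Ch.~VIII, \S5]{lang}).
We include their proofs.

\begin{lemma}\label{lem:der}
Let $K_0\subset K_1$ be fields of characteristic zero. An element of $K_1$ is
algebraic over $K_0$ if and only if it is killed by every derivation of $K_1$ that
vanishes on $K_0$.
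\end{lemma}

\begin{proof}
If $\alpha$ is algebraic with minimal polynomial $\pi$, then
$\pi'(\alpha)D\alpha=0$, so that $D\alpha=0$. Otherwise, include $\alpha$ in a
transcendence basis $B$ of $K_1$ over $K_0$. The derivation
$\partial/\partial\alpha$ of $K_0(B)$ extends to the separable algebraic extension
$K_1$, and does not kill $\alpha$.
\end{proof}

\begin{lemma}[Weierstrass]\label{lem:W}
Let $\delta\in R$ with $\delta(0,z)\ne0$. There is a polynomial $q\in E[z]$ such that
\[
qA=\delta A,\qquad A=E[z]+q^2A,\qquad E[z]\cap q^2A=q^2E[z].
\]
\end{lemma}

\begin{proof}
Let $g\in R$ be such that $g(0,z)$ has order $d$ in $z$. Every $h\in R$ can be
written uniquely as $gu+r$, with $u\in R$ and $r\in K[[t]][z]$ of degree less than
$d$. Indeed, the coefficient of $t^m$ in this identity reads
$g_0u_m+r_m=h_m-\sum_{i=1}^m g_iu_{m-i}$, and determines $u_m$ and $r_m$ by induction.

Take first $g=\delta$ and $h=z^d$, and let $q=z^d-r=\delta u$. At $t=0$ we find that
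$r_0=0$ and $u_0(0)\ne0$. Hence $u$ is invertible, and $q$ is monic with
$q(0,z)=z^d$. Then take $g=q^2$. It follows that the polynomials of $E[z]$ of degree
less than $2d$ form a complement of $q^2A$ in $A$. They also form a complement of
$q^2E[z]$ in $E[z]$, and this gives the last two claims.
\end{proof}

\subsection{Systems with divided differences}

Let $D$ be any derivation of the field $E$. Acting on each coefficient, it defines
a derivation of $E[[z]]$, which commutes with $\Delta$ and preserves $E[z]$. There is
no reason for it to preserve $A$. However, solutions of polynomial systems behave
well.

\begin{lemma}\label{lem:key}
Let $P(y)$ be a vector of $n$ polynomials in $y=(y_1,\ldots,y_n)$, with coefficients
in $K[[t]][z]$. Let $F\in R^n$ satisfy $P(F)=0$, and assume that the determinant of
the Jacobian matrix $J=\partial_yP(F)$ is non-zero at $t=0$. Then $DF\in A^n$.
\end{lemma}

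\begin{proof}
Let $P^D$ be obtained by applying $D$ to the coefficients of $P$. Its coefficients
lie in $E[z]$. Applying $D$ to $P(F)=0$ gives
\begin{equation}\label{eq:DF}
J\,DF+P^D(F)=0.
\end{equation}
Let $q$ be given by Lemma~\ref{lem:W} for $\delta=\det J$, and choose $G\in E[z]^n$
congruent to $F$ modulo $q^2A$. The entries of $P(G)$ lie in
$E[z]\cap q^2A=q^2E[z]$. Since $D$ maps $q^2E[z]$ into $qE[z]$, we obtain
\[
\partial_yP(G)\,DG+P^D(G)\in qA^n.
\]
The vector $DG$ is polynomial in $z$, and thus lies in $A^n$. So we may replace $G$
by $F$ in the arguments of $\partial_yP$ and $P^D$:
\[
J\,DG+P^D(F)\in qA^n=(\det J)A^n\subset JA^n,
\]
where the inclusion comes from the adjugate matrix. Subtracting~\eqref{eq:DF} shows
that $J(DG-DF)=JV$ for some $V\in A^n$. As $\det J\neq0$ and $E[[z]]$ is a domain,
$DF=DG-V\in A^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
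We have $\Delta^iF=(F-T_i)/z^i$, where $T_i\in K[[t]][z]^n$ is the truncation of $F$
modulo $z^i$. For $N$ large enough,
\[
P(y)=z^N\left(y-f-t\,Q\Big(t,z,y,\frac{y-T_1}{z},\ldots,
\frac{y-T_\ell}{z^\ell}\Big)\right)
\]
has its coefficients in $K[[t]][z]$. Moreover $P(F)=0$, and $J=\partial_yP(F)$
reduces at $t=0$ to $z^N$ times the identity matrix. So Lemma~\ref{lem:key} applies.

Let $D$ be a derivation of $E$ that vanishes on $K(t)$. By Lemma~\ref{lem:key},
$DF\in t^mR^n$ for some $m\in\mathbb Z$. Applying $D$ to~\eqref{eq:general} gives
\[
DF=t\sum_{i=0}^{\ell}Q_i\,\Delta^i(DF),
\]
where the entries of the matrices $Q_i$ are partial derivatives of $Q$, evaluated at
$(t,z,F,\ldots,\Delta^\ell F)$, and hence lie in $R$. Since $\Delta$ preserves
$t^mR$, this shows that $DF\in t^{m+1}R^n$. By induction $DF$ lies in $t^mR^n$ for
all $m$, so $DF=0$. By Lemma~\ref{lem:der}, the coefficients of the series $F_j$ in
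$z$ are algebraic over $K(t)$.

In particular, the coefficients of $P$ are algebraic over $K(t,z)$. Let $\tilde D$ be
a derivation of the fraction field of $R$ that vanishes on $K(t,z)$. It kills these
coefficients, so that $P(F)=0$ gives $J\,\tilde DF=0$, and thus $\tilde DF=0$. By
Lemma~\ref{lem:der} again, each $F_j$ is algebraic over $K(t,z)$.
\end{proof}

\subsection{Back to orientations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $x=1+z$. The series $F_s$ and $F'_s$ have polynomial coefficients in $x$, and
thus belong to $\qs[[t,z]]$. We have
\[
F_s(1)=F_s-z\Delta F_s,\qquad
\frac{xF_s(x)-x^{k+1}F_s(1)}{x-1}=x\Delta F_s-(x+\cdots+x^k)F_s(1),
\]
and likewise for $F'_s$. Hence~\eqref{eq:standard} and~\eqref{eq:prime}, written in
coordinates, are systems of the form~\eqref{eq:general} with $\ell=1$. By
Theorem~\ref{thm:general}, each $F_s(x)$ is algebraic over $\qs(t,x)$, and its
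constant coefficient in $z$, namely $F_s(1)$, is algebraic over $\qs(t)$. It remains
to sum over the finite set $\cS$.
\end{proof}

\begin{remark}
Suppose that $n=1$ and that $q$ has simple roots $Z_i$. The congruences
$P(G)\equiv0\bmod q^2$ and $\partial_yP(G)\equiv0\bmod q$ then say that $P$,
$\partial_yP$ and $\partial_zP$ vanish at the points $(z,y)=(Z_i,G(Z_i))$. These are
the equations on which~\cite{BMJ} is based. The congruences keep their meaning when
roots collide, and we never need to know that they have finitely many solutions.
This is why no deformation is required.
\end{remark}

\section{Asymptotic analysis for subsets}\label{sec:asympt}

This section is not needed for Theorem~\ref{thm:main}. Under the lower rule, the
equations of Proposition~\ref{prop:eq} contain no minus sign, and this gives quick
access to Propositions~5 and~11 of~\cite{BBDP}. As in that paper, we use the
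Drmota--Lalley--Woods theorem (\cite{drmota}, \cite[Thm.~VII.6]{FS}), in the
following form.

\emph{Let $y=t\,\Psi(y)$ be a polynomial system with non-negative coefficients, not
all of whose equations are affine in $y$. Assume that the digraph with an arc
$i\to j$ whenever $y_j$ occurs in $\Psi_i$ is strongly connected, and that in each
component of the power series solution, all but finitely many coefficients are
positive. Then the components have a common radius of convergence $\rho$, which is
their only singularity of modulus $\rho$. Moreover
$y_j=\alpha_j-\beta_j\sqrt{1-t/\rho}+O(1-t/\rho)$ near $\rho$, with
$\alpha_j,\beta_j>0$, and $[t^n]y_j\sim\beta_j\rho^{-n}n^{-3/2}/(2\sqrt\pi)$.}

\begin{prop}
For each of the families $\cL$ and $\bL$, the series $F(t;1)$ has a unique dominant
singularity $\rho$, which is of square root type. The number of orientations with
$n$ edges is asymptotic to $c\,\rho^{-n}n^{-3/2}$, for some $c>0$.
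\end{prop}

\begin{proof}
Set $x=1$. Let $\cS^+$ consist of the long words and the non-empty balanced words of
$\cS$. We take as unknowns the series $F_s$ (and $F'_s$, for $\bL$) with $s\in\cS^+$.
The other coordinates vanish, except for $F_\varepsilon=1$.
Then~\eqref{eq:standard} and~\eqref{eq:prime} have the form $y=t\,\Psi(y)$, with
non-negative coefficients.

Every non-empty balanced word factors as $au\bar av$ with $u$ and $v$ balanced.
Hence every balanced word is the root word of a one-vertex orientation, which lies
in both families. Every long word $s$ is a suffix of a word $au\bar a$ with $u$
balanced, so both families contain a prime orientation $O$ with $[w(O)]=s$. The same
holds for the other words $s\in\cS^+$, by an $|s|/2$-split of a prime orientation
whose root word ends with $s$. Repeated maximal splits then give such prime
orientations of every larger size. So the coefficients of each unknown are
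eventually positive.

Now consider~\eqref{eq:standard}. If $s$ is long, then $[0][s'][1][s]=[s]$, so the
equation for $F_s$ contains $tF_{s'}F_s$ for every $s'\in\cS^+$. If $s$ is not long,
it contains $tF_{s'}$ for every long word $s'$ that ends with $s$.
In~\eqref{eq:prime}, because of the maximal splits and the factor $F(1)$, the
equations for $F_s$ and for $F'_s$ both contain $tF_{s'}F'_s$, for all
$s,s'\in\cS^+$. In both cases the system is non-linear and its digraph is strongly
connected. We apply the above theorem and sum over $s$.
\end{proof}

\section{Final comments}\label{sec:final}

Our proof establishes the existence of algebraic equations, but does not produce
them. For degree bounds and algorithms one should turn to~\cite{NY}, and for the
explicit equations and growth rates at small values of $k$, to~\cite{BBDP}.

The proof also says nothing about the singularities of the supersets, which are
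conjectured in~\cite{BBDP} to have exponent $3/2$. Positive \emph{linear} systems
with divided differences have recently been analysed by Banderier and
Drmota~\cite{BD}, who point out that the non-linear case is still open. The compact
systems of Proposition~\ref{prop:eq} may be a convenient starting point for this
question.

\end{document}
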